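\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\mR}{\mathcal{R}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hs}{\mathbb{H}}
\newcommand{\uS}{\mathbb{S}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Stationary nodal sets for spherical means]{Stationary nodal sets for the spherical mean transform on spaces of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that the spherical means of a nonzero compactly supported function vanish for all centers in a nonempty closed set $S$, and that the function keeps one sign on each component of the complement of $S$. We prove that $S$ is a harmonic cone. This holds in hyperbolic and Euclidean spaces of every dimension, and on spheres for functions supported in a hemisphere. It confirms the Agranovsky--Quinto conjecture for such functions, and it classifies the time-independent nodal sets of heat flows with compactly supported data.

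We also show that the conclusion fails for data of finite energy. For $n\ge3$, the space $\Hs^n$ contains smooth connected non-conical hypersurfaces that are not sets of injectivity for $L^p$, for any $p>1$. In $\R^n$, the hyperbolic paraboloid is a set of injectivity for $L^p$ exactly when $p\le2$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

We use the hyperboloid model of the hyperbolic space. For $x,y\in\R^{n+1}$, $n\geq2$, put
$$[x,y]=x_0y_0-x_1y_1-\dots-x_ny_n,\qquad \Box=\partial_0^2-\partial_1^2-\dots-\partial_n^2 .$$
Then $\Hs^n=\{x:[x,x]=1,\ x_0>0\}$, and the distance is given by $\cosh d(x,y)=[x,y]$. We write $o=(1,0,\dots,0)$, and $dy$ and $\Delta$ for the Riemannian volume and the Laplace--Beltrami operator. The functions $f$ below are always real and continuous.

The spherical mean $\mR(f)(x,r)$ is the average of $f$ over the geodesic sphere with center $x$ and radius $r$. Its restriction to centers in a set $S$ is denoted by $\mR_S(f)$. One calls $S$ a \emph{set of injectivity} for a class of functions if $\mR_S$ has trivial kernel in that class. If $\mR_S(f)=0$, then the solutions of the heat and wave equations with initial datum $f$ vanish on $S$ at all times. In thermoacoustic tomography this means that detectors placed on $S$ do not see the source $f$; see \cite{KK}. When $S$ is a geodesic sphere, the range of $\mR_S$ on $\Hs^n$ and on $\uS^2$ was described by Nguyen \cite{Ng}. For a general $S$, the question that precedes the range is whether $\mR_S$ is injective. That question is the subject of this article.

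In the Euclidean spaces the problem goes back to Lin and Pinkus \cite{LP}. Agranovsky and Quinto \cite{AQ96} solved it for compactly supported functions in the plane. They conjectured that in $\R^n$ every non-injectivity set lies in a translate of the zero set of a homogeneous harmonic polynomial, up to an algebraic set of dimension at most $n-2$. They later proved this for finitely supported distributions \cite{AQ01}. Agranovsky, Volchkov and Zalcman \cite{AVZ} settled the case where $S$ is already known to be a cone, so the difficulty is to find a vertex. Ambartsoumian and Kuchment \cite{AK} showed that the hypersurface is ruled under geometric assumptions on the support of $f$. Agranovsky \cite{Ag15} treated analytically ruled surfaces in $\R^3$ and obtained unions of cones, leaving open whether their vertices coincide. Without compact support, Agranovsky, Berenstein and Kuchment \cite{ABK} proved that boundaries of bounded domains are sets of injectivity for $L^p(\R^n)$ when $p\le 2n/(n-1)$.

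We turn to the hyperbolic space. A \textbf{harmonic cone} with vertex $a$ is a set
$$\exp_a\{v: h(v)=0\},$$
where $h$ is a real homogeneous harmonic polynomial of positive degree on the tangent space at $a$. For $a=o$ this is $\{x\in\Hs^n: h(x_1,\dots,x_n)=0\}$. The same definition applies to $\R^n$ and $\uS^n$. We say that $f$ satisfies the \textbf{sign condition} for a closed set $S$ if, on each connected component of the complement of $S$, either $f\ge0$ or $f\le0$. Our first result assumes no regularity of $S$ and nothing about the shape of the support.

\begin{theorem}\label{T:MainH}
Let $S\subset\Hs^n$ be nonempty and closed. The following are equivalent:
\begin{itemize}
\item[1.] There is a compactly supported $f\not\equiv0$ that satisfies $\mR_S(f)=0$ and the sign condition for $S$.
\item[2.] $S$ is a harmonic cone.
\end{itemize}
\end{theorem}

The vertex is explicit. It is the barycenter of the measure $|Pf|\,dy$, where $P$ is the polynomial defining $S$ (Lemma \ref{L:Vertex}). In terms of the heat flow, the sign condition says that the whole nodal set is at rest, rather than a part of it.

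\begin{cor}\label{C:Heat}
Let $f\not\equiv0$ be compactly supported. If the zero set of $e^{t\Delta}f$ is the same for all $t>0$, then it is empty or a harmonic cone.
\end{cor}

One might expect compact support to be replaceable by finite energy. This is false, even under the sign condition.

\begin{theorem}\label{T:Energy}
Let $n\ge3$, $c>0$, and
$$S_c=\{x\in\Hs^n: x_1x_2=c\,x_0x_3\}.$$
Then $S_c$ is a connected real analytic hypersurface, and no open piece of it lies in a harmonic cone. Nevertheless, there is a smooth $f\not\equiv0$ that satisfies $\mR_{S_c}(f)=0$ and the sign condition for $S_c$, and such that $f$ and all its covariant derivatives belong to $L^p(\Hs^n)$ for every $p>1$.
\end{theorem}

Theorem \ref{T:MainH} has counterparts on $\R^n$ and $\uS^n$ (Theorem \ref{T:MainE}). On $\R^n$ the sign condition can be weakened to the nonvanishing of a single moment (Theorem \ref{T:Moment}), and for the analog of $S_c$ we find the exact critical exponent (Theorem \ref{T:Parab}). These results fall short of the full Agranovsky--Quinto conjecture. We do not treat functions that annihilate all polynomials of degree at most the degree of the hypersurface.

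Theorem \ref{T:MainH} is proved in Sections \ref{S:Proof} and \ref{S:Lemma}, and Theorem \ref{T:Energy} in Section \ref{S:Energy}. Section \ref{S:E} deals with the other two geometries. An integral estimate is left to the Appendix.

\section{Proof of Theorem \ref{T:MainH}}\label{S:Proof}

We will use the Funk--Hecke theorem in the following form. If $h$ is a homogeneous harmonic polynomial of positive degree on $\R^m$ and $\phi$ is continuous, then
\begin{equation}\label{E:FH}
\int_{\uS^{m-1}}\phi(v\cdot\omega)\,h(\omega)\,d\omega=0\qquad\text{whenever } h(v)=0.
\end{equation}
This gives the implication $2\Rightarrow1$. Take the vertex to be $o$, write $y=(y_0,y')$, and let $f(y)=\chi(y_0)h(y')$, where $\chi\geq0$ is continuous, compactly supported, and $\chi(1)>0$. The sign condition holds. Let $h(x')=0$. Integrating first over $y'/|y'|$ and using (\ref{E:FH}), we get $\int\psi([x,y])f(y)\,dy=0$ for every continuous $\psi$. Hence $\mR(f)(x,\cdot)=0$.

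From now on, $S$ and $f$ are as in statement 1. The argument has three steps. We first show that $S$ is algebraic. We then show that $f$ has the sign of a polynomial $P$ that divides all its moment polynomials. Finally, we obtain the vertex from the two lowest moment polynomials that can be nonzero.

\subsection{The moment polynomials}
Let $u(\cdot,t)=e^{t\Delta}f$. This function is continuous for $t\ge0$ and real analytic for $t>0$. It tends to zero at spatial infinity, uniformly for bounded $t$. Since the heat kernel is radial, $u(x,\cdot)=0$ whenever $\mR(f)(x,\cdot)=0$.

\begin{lemma}\label{L:Nodal}
If $\Omega$ is a component of $\Hs^n\setminus S$, then $u$ is strictly positive or strictly negative on $\Omega\times(0,\infty)$.
\end{lemma}

\begin{proof}
Suppose that $f\ge0$ on $\Omega$. Since $\partial\Omega\subset S$, the function $u$ vanishes on $\partial\Omega\times[0,\infty)$. The weak maximum principle gives $u\ge0$ on $\Omega\times[0,\infty)$. If $u(x,t_0)=0$ with $x\in\Omega$ and $t_0>0$, the strong maximum principle \cite[Ch.~3]{PW} gives $u=0$ on $\Omega\times(0,t_0]$. By analyticity $u\equiv0$, which contradicts $f\not\equiv0$. The case $f\le0$ is the same.
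\end{proof}

For $k\ge0$ define
$$M_k(x)=\int_{\Hs^n}[x,y]^kf(y)\,dy,\qquad x\in\R^{n+1},$$
and put $M_k=0$ for $k<0$. These are the hyperbolic versions of the polynomials $|x|^{2k}*f$ used in \cite{LP,AQ96}. Each $M_k$ is a homogeneous polynomial of degree $k$, or zero. Since $[y,y]=1$,
\begin{equation}\label{E:Box}
\Box M_k=k(k-1)M_{k-2}.
\end{equation}

\begin{prop}\label{P:Alg}
Not all $M_k$ are zero, and $S$ is the set of their common zeros in $\Hs^n$.
\end{prop}

\begin{proof}
The coefficients of $M_k$ are nonzero multiples of the moments $\int y^\alpha f\,dy$, $|\alpha|=k$. By the Weierstrass theorem these cannot all vanish. For $x\in\Hs^n$,
$$M_k(x)=|\uS^{n-1}|\int_0^\infty\cosh^k(r)\,\mR(f)(x,r)\sinh^{n-1}(r)\,dr ,$$
and $\mR(f)(x,\cdot)$ has compact support. So all $M_k$ vanish at $x$ if and only if $\mR(f)(x,\cdot)=0$. This holds for $x\in S$. Conversely, it implies $u(x,\cdot)=0$, and then $x\in S$ by Lemma \ref{L:Nodal}.
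\end{proof}

\subsection{The sign of $f$}
Let $G$ be a greatest common divisor of the $M_k$ in $\R[x_0,\dots,x_n]$, and let $P$ be the product of the distinct irreducible factors of $G$. Then $P$ is homogeneous and divides every $M_k$. Let $d$ be its degree.

\begin{prop}\label{P:Sign}
After replacing $P$ by $-P$ if necessary, $Pf\ge0$ on $\Hs^n$. Moreover, $d\ge1$.
\end{prop}

\begin{proof}
The polynomials $M_k/G$ have no common factor. The same is true of $P$ and its first derivatives, because $P$ is square-free. Hence the common zero set of each of these two families is an algebraic cone of codimension at least two in $\R^{n+1}$, or is empty. Let $\Sigma$ be the intersection of their union with $\Hs^n$. It is a closed semialgebraic set of dimension at most $n-2$, so $\Hs^n\setminus\Sigma$ is connected.

By Proposition \ref{P:Alg}, $S$ coincides with $\{P=0\}$ in $\Hs^n\setminus\Sigma$. Let $x\in S\setminus\Sigma$. The differential of $P$ at $x$ is nonzero, and it annihilates the vector $x$ by Euler's identity. So its restriction to $T_x\Hs^n$ is nonzero. Thus $S$ is a smooth hypersurface near $x$, and $P$ changes sign across it. By Lemma \ref{L:Nodal} and the parabolic boundary point lemma \cite[Ch.~3]{PW}, the normal derivative of $u(\cdot,1)$ at $x$ is nonzero. Hence $u(\cdot,1)$ also changes sign across $S$ at $x$.

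The product $P\,u(\cdot,1)$ is therefore nonzero off $S$, and it has the same sign on both sides of $S\setminus\Sigma$. Since $\Hs^n\setminus\Sigma$ is connected, this sign is constant, and we may take it to be positive. By Lemma \ref{L:Nodal}, the sign of $u(x,t)$ does not depend on $t>0$. Letting $t\to0$ gives $Pf\ge0$.

If $d=0$, then $f$ has one sign and $u$ has no zeros for $t>0$. This is impossible because $S\neq\emptyset$.
\end{proof}

The vertex is supplied by the next lemma, which is proved in Section \ref{S:Lemma}. For $e\in\R^{n+1}$ we write $\partial_e=\sum_{j=0}^ne_j\partial_j$.

\begin{lemma}\label{L:Vertex}
Let $P$ be a real homogeneous polynomial of degree $d\ge1$ that divides every $M_k$, and assume that $\int Pf\,dy\ne0$. Then $M_d$ is a nonzero multiple of $P$, and
$$\Box P=0,\qquad \partial_bP=0,\qquad\text{where}\quad b=\int_{\Hs^n}y\,P(y)f(y)\,dy\in\R^{n+1}.$$
\end{lemma}

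\subsection{Finishing the proof of Theorem \ref{T:MainH}}
The zero set of $P$ is nowhere dense in $\Hs^n$. So, by Proposition \ref{P:Sign}, $Pf\,dy$ is a nonzero positive measure, and Lemma \ref{L:Vertex} applies. Since $[y,z]\ge1$ for $y,z\in\Hs^n$, we have
$$[b,b]\ge\Big(\int Pf\,dy\Big)^2>0,\qquad b_0>0.$$
Thus $a=b/\sqrt{[b,b]}$ is a point of $\Hs^n$. Choose Lorentz coordinates in which $a=o$. The equation $\partial_bP=0$ says that $P=h(x_1,\dots,x_n)$, and $\Box P=0$ says that $h$ is harmonic. Finally, $P$ divides every $M_k$, and $M_d$ is a nonzero multiple of $P$. By Proposition \ref{P:Alg}, $S=\{x\in\Hs^n:P(x)=0\}$. This is a harmonic cone with vertex $a$. \qed

\begin{proof}[Proof of Corollary \ref{C:Heat}]
Let $S$ be the zero set in question, and suppose that it is nonempty. If $\Omega$ is a component of its complement, then $u=e^{t\Delta}f$ has no zeros on $\Omega\times(0,\infty)$. Letting $t\to0$ gives the sign condition.

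Fix $x\in S$, and let $f_x$ be the average of $f$ over the isometries fixing $x$. The function $g=e^{\Delta}f_x$ is analytic and radial about $x$, and $\Delta^jg(x)=\partial_t^ju(x,1)=0$ for all $j\geq 0$. If $\gamma r^{2j}$, $\gamma\ne0$, were the lowest term in the Taylor series of $g$, we would have $\Delta^jg(x)\ne0$. Hence $g=0$. Since $e^\Delta$ is injective on $L^2$, we get $f_x=0$. Therefore $\mR_S(f)=0$, and Theorem \ref{T:MainH} applies.
\end{proof}

\section{Proof of Lemma \ref{L:Vertex}}\label{S:Lemma}

Since $P$ divides $M_k$ and both are homogeneous, comparison of degrees gives
\begin{equation}\label{E:Low}
M_k=0\quad(k<d),\qquad M_d=\kappa P,\qquad M_{d+1}=[e,x]\,P
\end{equation}
for some $\kappa\in\R$ and $e\in\R^{n+1}$.

Let $D=(\partial_0,-\partial_1,\dots,-\partial_n)$, acting in $x$, so that $D[x,y]=y$. For $k\ge d$,
$$P(D)[x,y]^k=\frac{k!}{(k-d)!}\,P(y)\,[x,y]^{k-d}.$$
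Integrating against $f$, we obtain
\begin{equation}\label{E:Pair}
P(D)M_d=d!\int Pf\,dy,\qquad P(D)M_{d+1}=(d+1)!\,[b,x].
\end{equation}
Let $\gamma$ be the constant $P(D)P$. The first identity in (\ref{E:Pair}) and the hypothesis show that $\kappa\gamma\ne0$.

By (\ref{E:Box}) and (\ref{E:Low}), both $\Box M_d$ and $\Box M_{d+1}$ vanish. Since $\kappa\neq0$, the first equation gives $\Box P=0$. The second then reads
$$0=\Box\big([e,x]P\big)=[e,x]\,\Box P+2\,\partial_eP=2\,\partial_eP .$$

It remains to identify $e$. By the Leibniz rule and $\partial_eP=0$,
$$P(D)\big([e,x]P\big)=[e,x]\,P(D)P+(\partial_eP)(D)P=\gamma\,[e,x].$$
Comparing with the second identity in (\ref{E:Pair}), we find $(d+1)!\,b=\gamma e$. Hence $\partial_bP=0$. \qed

\section{Proof of Theorem \ref{T:Energy}}\label{S:Energy}

In this section $P(x)=x_1x_2-c\,x_0x_3$. The construction is modeled on a classical fact of Euclidean geometry: a hyperbolic paraboloid can be the equidistant surface of a whole family of pairs of skew lines. Each pair gives a function in the kernel that does not decay. Averaging over the family produces the decay.

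\subsection{The hypersurface}
Use $x_1,\dots,x_n$ as coordinates on $\Hs^n$. With the other coordinates fixed, $x_3\mapsto x_0x_3$ maps $\R$ onto $\R$ and has positive derivative. So $S_c$ is a real analytic graph over $\R^{n-1}$, and the components of its complement are $\{P>0\}$ and $\{P<0\}$.

Suppose that an open piece of $S_c$ lies in a harmonic cone with vertex $a$. That cone is the zero set of a homogeneous polynomial $H\ne0$ on $\R^{n+1}$ with $\partial_aH=0$. The quadratic form $P$ has rank four, so it is irreducible over $\C$. Since $H$ vanishes on a real hypersurface contained in $\{P=0\}$, the polynomial $P$ divides $H$. If a nonzero polynomial does not depend on one of the variables, neither do its factors. Hence $\partial_aP=0$. This forces $a_0=0$, which is impossible for $a\in\Hs^n$.

\subsection{A family of geodesics}
For $|\theta|\le\pi/4$ define $\beta=\beta(\theta)$ by $\sinh2\beta=-c\sin2\theta$, and put
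$$q_\theta=(\cosh\beta,0,0,\sinh\beta,0,\dots,0),\qquad v_\theta=(0,\cos\theta,\sin\theta,0,\dots,0).$$
Let $L_\theta$ be the geodesic $s\mapsto q_\theta\cosh s+v_\theta\sinh s$. A point at distance $\delta$ from $L_\theta$ has the form
\begin{equation}\label{E:Fermi}
x=\cosh\delta\,(q_\theta\cosh s+v_\theta\sinh s)+\nu\sinh\delta ,
\end{equation}
where $[\nu,\nu]=-1$ and $[\nu,q_\theta]=[\nu,v_\theta]=0$. Therefore the function $D_\theta(x)=\cosh^2d(x,L_\theta)$ equals $[x,q_\theta]^2-[x,v_\theta]^2$, that is,
$$D_\theta(x)=(x_0\cosh\beta-x_3\sinh\beta)^2-(x_1\cos\theta+x_2\sin\theta)^2 .$$
Since $\beta$ is odd in $\theta$,
\begin{equation}\label{E:Diff}
D_\theta-D_{-\theta}=-2x_0x_3\sinh2\beta-2x_1x_2\sin2\theta=-2\sin(2\theta)\,P .
\end{equation}
Thus every point of $S_c$ is equidistant from $L_\theta$ and $L_{-\theta}$, for all $\theta$ at once. The following estimate is proved in the Appendix.

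\begin{prop}\label{P:Tube}
Let $g(x)$ be the Lebesgue measure of the set of $\theta\in[-\pi/4,\pi/4]$ with $d(x,L_\theta)\le1$. Then $g\in L^p(\Hs^n)$ for every $p>1$.
\end{prop}

\subsection{Finishing the proof of Theorem \ref{T:Energy}}
Choose a smooth nonincreasing function $\chi$ on $\R$ with $\chi(1)=1$ and $\chi=0$ on $[\cosh^21,\infty)$. Define
\begin{equation}\label{E:f}
f(x)=\int_0^{\pi/4}\big[\chi(D_\theta(x))-\chi(D_{-\theta}(x))\big]\,d\theta .
\end{equation}

The isometry group of $\Hs^n$ acts transitively on the pairs formed by a geodesic and a point at a given distance from it. So there is one function $\Phi$ such that
$$\mR(\chi\circ D_\theta)(x,r)=\Phi(D_\theta(x),r)\qquad\text{for all }\theta,x,r.$$
By (\ref{E:Diff}), $\mR_{S_c}(f)=0$.

Since $\chi$ is nonincreasing, (\ref{E:Diff}) also shows that $P$ times the integrand in (\ref{E:f}) is nonnegative. This is the sign condition. At the point $x=q_\theta\cosh s+v_\theta\sinh s$ we have $D_\theta(x)=1$ and
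$$P(x)=\tfrac12\sin(2\theta)\,(\sinh^2s+c^2\cosh^2s).$$
Take $\theta=\pi/8$ and $s$ large. By (\ref{E:Diff}), $D_{-\theta}(x)$ is large. So the integrand at this $x$ is nonnegative on $[0,\pi/4]$ and equals $1$ at $\pi/8$. Hence $f(x)>0$.

The functions $\chi\circ D_\theta$ are obtained from one another by isometries. Each is smooth, invariant under the translations along $L_\theta$, and supported within distance $1$ of $L_\theta$. Hence $|\nabla^jf|\le C_j\,g$ for every $j\ge0$, and Proposition \ref{P:Tube} completes the proof. \qed

\section{The results on Euclidean and spherical geometry}\label{S:E}

The classification is the same in the other two geometries.

\begin{theorem}\label{T:MainE}
Let $n\geq2$. Theorem \ref{T:MainH} and Corollary \ref{C:Heat} hold on $\R^n$. They hold on $\uS^n$ with ``compactly supported'' replaced by ``supported in a closed hemisphere''.
\end{theorem}

Some restriction on the support is necessary on the sphere. For example, $x_0x_1-x_2x_3$ is an eigenfunction on $\uS^3$, so its nodal set is at rest under the heat flow. This set is a torus, and it is not a harmonic cone.

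On $\R^n$ we have a statement with no sign condition.

\begin{theorem}\label{T:Moment}
Let $P$ be a real polynomial of degree $d\ge1$ on $\R^n$ whose irreducible factors are distinct and each change sign. Let $S=\{P=0\}$. Suppose that $f$ is compactly supported, $\mR_S(f)=0$, and $\int y^\alpha f(y)\,dy\ne0$ for some multi-index with $|\alpha|\le d$. Then $P(x)=h(x-a)$ for some $a\in\R^n$ and some homogeneous harmonic polynomial $h$.
\end{theorem}

The Euclidean analog of $S_c$ behaves differently from $S_c$ at finite energy.

\begin{theorem}\label{T:Parab}
Let $n\ge3$ and $1\le p\le\infty$. The hypersurface $\{x\in\R^n:x_3=x_1x_2\}$ is a set of injectivity for the continuous functions in $L^p(\R^n)$ if and only if $p\le2$.
\end{theorem}

In particular, the conical description already fails for $2<p\le2n/(n-1)$, where boundaries of bounded domains are still sets of injectivity. The failure is not limited to quadrics. Let $\mu:\C^2\to\R^3$ be the Hopf map
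$$\mu(w)=\big(|w_1|^2-|w_2|^2,\ 2\Re(w_1\bar w_2),\ 2\Im(w_1\bar w_2)\big),\qquad |\mu(w)|=|w|^2 .$$

\begin{prop}\label{P:Hopf}
Let $h$ be any real homogeneous harmonic polynomial of positive degree on $\R^3$, and let
$$S=\{(w,z)\in\C^2\times\R^3=\R^7:\ h(\mu(w)-z)=0\}.$$
Then $S$ is not contained in the union of a harmonic cone and an algebraic set of codimension two. There is an $f\not\equiv0$, lying in $L^p(\R^7)$ for all $p>2$, that satisfies $\mR_S(f)=0$ and the sign condition for $S$.
\end{prop}

\subsection{Proof of Theorems \ref{T:MainE} and \ref{T:Moment}}
On $\uS^n\subset\R^{n+1}$, replace $[x,y]$ by the Euclidean product $x\cdot y=\cos d(x,y)$, the operator $\Box$ by the Laplacian of $\R^{n+1}$, and $D$ by the gradient. Sections \ref{S:Proof} and \ref{S:Lemma} then apply with two changes. In the implication $2\Rightarrow1$ we take $\chi$ supported in $(0,\infty)$. In the last step we need $b\ne0$ instead of $[b,b]>0$. If $f$ is supported in the hemisphere $\{y\cdot e\ge0\}$, then $b\cdot e=\int(y\cdot e)Pf\,dy>0$. The vertex is $b/|b|$.

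On $\R^n$ we lift $f$ to the paraboloid $\{(y,|y|^2)\}$, as in \cite{Ag00}, and put
$$N_k(x,\tau)=\int_{\R^n}\big(2x\cdot y-\tau|y|^2\big)^kf(y)\,dy,\qquad (x,\tau)\in\R^n\times\R .$$
This polynomial is homogeneous of degree $k$. The coefficients of $N_k(x,0)$ are nonzero multiples of the moments of $f$ of order $k$. Since $2x\cdot y-|y|^2=|x|^2-|x-y|^2$, all $N_k(x,1)$ vanish if and only if $\mR(f)(x,\cdot)=0$. Identity (\ref{E:Box}) is replaced by
\begin{equation}\label{E:HeatN}
\Delta_xN_k=-4k\,\partial_\tau N_{k-1}.
\end{equation}

\begin{lemma}\label{L:VertexE}
Let $Q(x,\tau)$ be a real homogeneous polynomial of degree $d\ge1$ that divides every $N_k$. If $f$ has a nonzero moment of order at most $d$, then $N_d$ is a nonzero multiple of $Q$, and $Q(x,\tau)=h(x-\tau a)$ with $a\in\R^n$ and $h$ homogeneous and harmonic.
\end{lemma}

\begin{proof}
Comparison of degrees gives $N_k=0$ for $k<d$, together with
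$$N_d=\kappa Q,\qquad N_{d+1}=(e\cdot x+\sigma\tau)\,Q .$$
The moments of order less than $d$ vanish, so one of order $d$ does not. Hence $\kappa\ne0$. Now (\ref{E:HeatN}) with $k=d$ gives $\Delta_xQ=0$. With $k=d+1$ it gives
$$2e\cdot\nabla_xQ=-4(d+1)\kappa\,\partial_\tau Q .$$
Thus $(\partial_\tau+a\cdot\nabla_x)Q=0$ for $a=e/(2(d+1)\kappa)$. It follows that $Q(x,\tau)=Q(x-\tau a,0)$, and we take $h=Q(\cdot,0)$.
\end{proof}

To prove Theorem \ref{T:MainE} on $\R^n$, repeat Section \ref{S:Proof} with $N_k$ in place of $M_k$ and the hyperplane $\{\tau=1\}$ in place of $\Hs^n$. Proposition \ref{P:Sign} gives a homogeneous common divisor $Q$ of the $N_k$, of degree $d\geq1$, with $Q(y,1)f(y)\ge0$. Then $\int Q(y,1)f\,dy>0$, so $f$ has a nonzero moment of order at most $d$. Lemma \ref{L:VertexE} and Proposition \ref{P:Alg} give $S=\{x:h(x-a)=0\}$. The converse implication, with $f(y)=\chi(|y|)h(y)$, and the corollary are proved as before.

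In Theorem \ref{T:Moment}, every $N_k(\cdot,1)$ vanishes on $\{P=0\}$. An irreducible real polynomial that changes sign divides every polynomial vanishing on its real zero set \cite[Theorem 4.5.1]{BCR}. So $P$ divides $N_k(\cdot,1)$, and $Q(x,\tau)=\tau^dP(x/\tau)$ divides $N_k$. Lemma \ref{L:VertexE} gives the result. \qed

\subsection{Proof of Theorem \ref{T:Parab}}
Let $S=\{x_3=x_1x_2\}$.

\emph{The case $p>2$.} Let $L_\theta$ be the line $s\mapsto(s\cos\theta,s\sin\theta,-\frac12\sin2\theta,0,\dots,0)$. The squared distance to it is
$$D_\theta(x)=(x_2\cos\theta-x_1\sin\theta)^2+(x_3+\tfrac12\sin2\theta)^2+\sum_{j>3}x_j^2 .$$
So (\ref{E:Diff}) holds in the form $D_\theta-D_{-\theta}=-2\sin(2\theta)P$, with $P=x_1x_2-x_3$. On $L_\theta$ we have $P=\frac12(s^2+1)\sin2\theta$. Define $f$ by (\ref{E:f}), where now $\chi$ is smooth and nonincreasing, $\chi(0)=1$, and $\chi=0$ on $[1,\infty)$. As in Section \ref{S:Energy}, $\mR_S(f)=0$, $Pf\ge0$, $f\not\equiv0$ and $|f|\le g$. The Appendix shows that in this case $g\in L^p(\R^n)$ for $p>2$.

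\emph{The case $p\le2$.} We use a momentum identity of Rellich--Morawetz type for the Schr\"odinger equation. Let $f\in L^p$ satisfy $\mR_S(f)=0$, and put
$$U(\cdot,t)=e^{(1+it)\Delta}f,\qquad t\in\R .$$
This is the convolution of $f$ with a radial Schwartz function, so $U=0$ on $S\times\R$. The function $U$ is real analytic and solves $U_t=i\Delta U$. By Young's inequality $e^{\Delta/2}f\in L^2$. Hence $U$ is a smooth function of $t$ with values in every Sobolev space $H^m(\R^n)$.

Let $\Omega=\{x_3>x_1x_2\}$, with outer unit normal $\nu$, so that $\nu_3<0$ everywhere on $S$. Set
$$I(t)=\Im\int_\Omega\overline U\,\partial_3U\,dx .$$
The equation gives
$$\partial_t\Im(\overline U\,\partial_3U)=\operatorname{div}W,\qquad W=\Re\big(\overline U\,\nabla\partial_3U-\partial_3U\,\nabla\overline U\big).$$
Both $W$ and $\operatorname{div}W$ are integrable. On $S$ we have $U=0$ and $\nabla U=(\partial_\nu U)\nu$, so $W\cdot\nu=|\nu_3|\,|\partial_\nu U|^2$. Apply the divergence theorem to $\zeta(x/R)W$, where $\zeta\ge0$ is a smooth, radially nonincreasing cutoff equal to $1$ near the origin. Let $R\to\infty$, using monotone convergence in the boundary term. This yields
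\begin{equation}\label{E:Flux}
I'(t)=\int_S|\nu_3|\,|\partial_\nu U|^2\,d\sigma\ \ge0 .
\end{equation}

We now compute the limits of $I$. For $\varphi\in L^2$, with unitary Fourier transform $\widehat\varphi$, one has \cite[Theorem IX.31]{RS}
$$\big\|e^{it\Delta}\varphi-(2it)^{-n/2}e^{i|x|^2/4t}\,\widehat\varphi(x/2t)\big\|_{L^2}\to0\qquad(t\to\pm\infty).$$
Applying this to $\varphi=U(\cdot,0)$ and to $\partial_3\varphi$, we get
$$I(t)=\int_{\{\xi:\,2t\xi\in\Omega\}}\xi_3\,|\widehat\varphi(\xi)|^2\,d\xi+o(1).$$
The condition $2t\xi\in\Omega$ means $\xi_1\xi_2<\xi_3/(2t)$. So $I(t)$ has the same limit,
$$\int_{\{\xi_1\xi_2<0\}}\xi_3\,|\widehat\varphi(\xi)|^2\,d\xi,$$
as $t\to+\infty$ and as $t\to-\infty$. By (\ref{E:Flux}), $I$ is constant and $\partial_\nu U=0$ on $S\times\R$.

Thus the analytic solution $U$ has zero Cauchy data on the noncharacteristic hypersurface $S\times\R$. By uniqueness in the Cauchy--Kovalevskaya theorem, $U\equiv0$. Hence $e^\Delta f=0$ and $f=0$. \qed

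\subsection{Proof of Proposition \ref{P:Hopf}}
For $\omega\in\uS^2$, the Hermitian form $\omega\cdot\mu(w)$ has eigenvalues $\pm1$. Let $E_\omega\subset\C^2$ be the eigenspace for $+1$, and let $L_\omega=E_\omega\times\{-\omega/4\}$. This is a real affine $2$-plane in $\R^7$. The squared distance to it is
$$D_\omega=\frac{|w|^2-\omega\cdot\mu(w)}2+\Big|z+\frac\omega4\Big|^2=\frac{|w|^2}2+|z|^2+\frac1{16}-\frac12\,\omega\cdot(\mu(w)-z).$$
Put
$$f=\int_{\uS^2}h(\omega)\,e^{-D_\omega}\,d\omega .$$
A spherical mean of $e^{-D_\omega}$ depends only on the radius and on the value of $D_\omega$ at the center. For a fixed center $(w,z)$ and a fixed radius, it is therefore a function of $\omega\cdot(\mu(w)-z)$. By (\ref{E:FH}), $\mR_S(f)=0$.

By the Funk--Hecke formula, $\int h(\omega)e^{\omega\cdot v}d\omega$ is a positive constant times $h(v)\,|v|^{-j-1/2}I_{j+1/2}(|v|)$, where $j=\deg h$ and $I_{j+1/2}$ is the modified Bessel function. So $f$ equals $h(\mu(w)-z)$ times a positive function. This gives the sign condition and $f\not\equiv0$.

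Next, $|f|\le Cg$, where
$$g=\int_{\uS^2}e^{-D_\omega}d\omega\le2\pi\int_{-1}^1e^{-|w|^2(1-s)/2}\,ds\le C(1+|w|)^{-2}.$$
Integrating out the Gaussian in the directions normal to $L_\omega$, we find for $2<p<\infty$
$$\int g^p=\int_{\uS^2}\!\int_{\R^7}e^{-D_\omega}g^{p-1}\,dx\,d\omega\le C\int_{\R^2}(1+|w'|)^{-2(p-1)}\,dw'<\infty .$$
Since $g$ is also bounded, $f\in L^p$ for all $p>2$.

Finally, $h$ changes sign, so one of its irreducible factors $h_1$ does. The polynomial $P_1=h_1(\mu(w)-z)$ changes sign. It is irreducible, because $(w,z)\mapsto(w,\mu(w)-z)$ is a polynomial automorphism. Suppose that $S$ lay in a harmonic cone up to codimension two. By \cite[Theorem 4.5.1]{BCR}, $P_1$ would divide a translate of a homogeneous polynomial. It would then be a translate of its own leading form $h_1(\mu(w))$. This is impossible, since that form does not depend on $z$ and $P_1$ does. \qed

\section*{Appendix}

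\subsection*{Proof of Proposition \ref{P:Tube}}
Write $(x_1,x_2)=\rho(\cos\phi,\sin\phi)$, and let $T_\theta=\{x:d(x,L_\theta)\le1\}$. The vector $m_\theta=(0,-\sin\theta,\cos\theta,0,\dots,0)$ satisfies $[m_\theta,m_\theta]=-1$ and is orthogonal to $q_\theta$ and $v_\theta$. For $x\in T_\theta$, formula (\ref{E:Fermi}) therefore gives
\begin{equation}\label{E:Tube}
\rho\,|\sin(\phi-\theta)|=|[x,m_\theta]|\le\sinh1,\qquad \rho\ge|[x,v_\theta]|\ge|\sinh s| .
\end{equation}
The first inequality shows that $g(x)\le C/(1+\rho)$. In particular, $g$ is bounded.

Translations along $L_\theta$ are isometries. So the part of $T_\theta$ where $s$ lies in a given interval has volume proportional to the length of that interval, with a constant independent of $\theta$. By Fubini's theorem and the second inequality in (\ref{E:Tube}), for $1<p<\infty$,
$$\int_{\Hs^n}g^p\,dx=\int_{-\pi/4}^{\pi/4}\int_{T_\theta}g^{p-1}\,dx\,d\theta\le C\int_\R(1+|\sinh s|)^{1-p}\,ds<\infty .$$
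This proves the proposition.

For the Euclidean lines in the proof of Theorem \ref{T:Parab}, the inequalities (\ref{E:Tube}) become $\rho\,|\sin(\phi-\theta)|\le1$ and $\rho\ge|s|$. The last integral is then $\int_\R(1+|s|)^{1-p}\,ds$, which is finite for $p>2$. \qed

\begin{thebibliography}{ABK96}

\bibitem[Agr00]{Ag00}
M.~Agranovsky, \emph{On a problem of injectivity for the Radon transform on a paraboloid}, Contemp. Math. \textbf{251} (2000), 1--14.

\bibitem[Agr15]{Ag15}
M.~Agranovsky, \emph{Ruled nodal surfaces of Laplace eigenfunctions and injectivity sets for the spherical mean Radon transform in $\R^3$}, arXiv:1504.01250.

\bibitem[ABK96]{ABK}
M.~Agranovsky, C.~Berenstein, and P.~Kuchment, \emph{Approximation by spherical waves in $L^p$-spaces}, J. Geom. Anal. \textbf{6} (1996), 365--383.

\bibitem[AQ96]{AQ96}
M.~Agranovsky and E.~T. Quinto, \emph{Injectivity sets for the Radon transform over circles and complete systems of radial functions}, J. Funct. Anal. \textbf{139} (1996), 383--414.

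\bibitem[AQ01]{AQ01}
M.~Agranovsky and E.~T. Quinto, \emph{Geometry of stationary sets for the wave equation in $\R^n$: the case of finitely supported initial data}, Duke Math. J. \textbf{107} (2001), 57--84.

\bibitem[AVZ99]{AVZ}
M.~Agranovsky, V.~V. Volchkov, and L.~Zalcman, \emph{Conical uniqueness sets for the spherical Radon transform}, Bull. London Math. Soc. \textbf{31} (1999), 231--236.

\bibitem[AK05]{AK}
G.~Ambartsoumian and P.~Kuchment, \emph{On the injectivity of the circular Radon transform}, Inverse Problems \textbf{21} (2005), 473--485.

\bibitem[BCR98]{BCR}
J.~Bochnak, M.~Coste, and M.-F. Roy, \emph{Real algebraic geometry}, Springer, Berlin, 1998.

\bibitem[KK08]{KK}
P.~Kuchment and L.~Kunyansky, \emph{Mathematics of thermoacoustic tomography}, European J. Appl. Math. \textbf{19} (2008), 191--224.

\bibitem[LP93]{LP}
V.~Ya. Lin and A.~Pinkus, \emph{Fundamentality of ridge functions}, J. Approx. Theory \textbf{75} (1993), 295--311.

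\bibitem[Ngu11]{Ng}
L.~V. Nguyen, \emph{Range description for a spherical mean transform on spaces of constant curvatures}, arXiv:1107.1746.

\bibitem[PW84]{PW}
M.~H. Protter and H.~F. Weinberger, \emph{Maximum principles in differential equations}, Springer, New York, 1984.

\bibitem[RS75]{RS}
M.~Reed and B.~Simon, \emph{Methods of modern mathematical physics II: Fourier analysis, self-adjointness}, Academic Press, New York, 1975.

\end{thebibliography}

\end{document}
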